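\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{questions}[proposition]{Questions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Witt}{\operatorname{Witt}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Algebraic concordance of 2-component links]{Algebraic concordance of 2-component links:\\ A classification up to $0.5$-solvable cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

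\begin{abstract}
A knot is $0.5$-solvable exactly when it is algebraically slice. For links, Cimasoni, Conway and Simian defined a Witt class which obstructs $0.5$-solvable cobordism, and left open whether it is the only obstruction. We show that for 2-component links of a given linking number it is the only obstruction if and only if that number is squarefree. We then classify all 2-component links of nonzero linking number up to $0.5$-solvable cobordism, by this class together with a localized Blanchfield pairing.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Levine \cite{Lev69} defined algebraic concordance of knots by means of Seifert matrices. Cochran, Orr and Teichner \cite[Theorem 1.1]{COT} found its 4-dimensional meaning: a knot is algebraically slice if and only if it is $0.5$-solvable. Both sides of this equivalence have analogues for links. Seifert matrices are replaced by the matrices of a C-complex \cite{Cooper, Cim04, CF}, from which Simian \cite{Simian} builds algebraic concordance groups. Solvability is replaced by Cha's $0.5$-solvable cobordism \cite{Cha}, recalled in Definition~\ref{def:solv}. Obstructions to $0.5$-solvable cobordism appear in \cite{CNT, CCS}, and obstructions to $1$-solvable cobordism in \cite{Kim}. Here we go in the other direction and construct cobordisms from algebraic data.

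All links in this paper are ordered, oriented, 2-component links in $S^3$. Let $\Lambda=\Z[x^{\pm1},y^{\pm1}]$, with the involution which inverts $x$ and $y$. Let $Q$ be its field of fractions and $\Witt(Q)$ the Witt group of nonsingular Hermitian forms over $Q$. The closest earlier result is due to Cimasoni, Conway and Simian.

\begin{theorem}[Theorem 1.1 and Section 1.6 of \cite{CCS}]\label{thm:CCS}
Links $L$ and $L'$ with the same linking number have a well-defined \emph{homology surgery invariant} $\lambda(L,L')\in\Witt(Q)$. It is the class of $H_F\oplus -H_{F'}$, where $H_F$ and $H_{F'}$ are the Hermitian matrices of suitable C-complexes for $L$ and $L'$. It vanishes if $L$ and $L'$ are $0.5$-solvable cobordant.
\end{theorem}

In \cite[Section 1.6]{CCS} the converse of the last assertion is left open and judged unlikely. We determine exactly when it holds. We count $\pm1$ as squarefree and $0$ as not squarefree.

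\begin{theorem}\label{thm:squarefree}
Let $\ell$ be an integer.
\begin{enumerate}
\item If $\ell$ is not squarefree, then there are links $L$ and $L'$ of linking number $\ell$ which have $\lambda(L,L')=0$ and are not $0.5$-solvable cobordant.
\item If $\ell$ is squarefree, then links $L$ and $L'$ of linking number $\ell$ are $0.5$-solvable cobordant if and only if $\lambda(L,L')=0$.
\end{enumerate}
\end{theorem}

For example, the Witt class of a C-complex decides whether a link of linking number one is $0.5$-solvable cobordant to the Hopf link.

To treat the other nonzero linking numbers we need a second invariant. Let $\varepsilon:\Lambda\to\Z$ be the augmentation, $I$ its kernel, $S=1+I$, and $R=S^{-1}\Lambda$. If $L$ has nonzero linking number and exterior $X_L$, then $H_1(X_L;R)$ is a torsion module and carries the \emph{localized Blanchfield pairing} $\Bl_L$, with values in $Q/R$. Localized invariants of this kind go back to Rolfsen \cite{Rolfsen}; see \cite{Hillman} for their use in concordance.

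\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be links with the same nonzero linking number. They are $0.5$-solvable cobordant if and only if $\lambda(L,L')=0$ and $\Bl_L$ is isometric to $\Bl_{L'}$.
\end{theorem}

Our obstructions apply to topological cobordisms and our constructions are smooth, so both theorems hold in either category.

The main difficulty is that a Lagrangian over $Q$ may degenerate at $x=y=1$, whereas $0.5$-solvability asks for one which specializes to a direct summand over $\Z$. This is the difference between $\Witt(Q)$ and the homology surgery groups of Cappell and Shaneson \cite{CS}. The next theorem overcomes it. A \emph{Lagrangian} is a direct summand of half rank on which a form vanishes, and a nonsingular form with a Lagrangian is \emph{metabolic}.

\begin{theorem}\label{thm:witt}
Let $V$ be a nonsingular Hermitian form on a finitely generated free $R$-module. If $V\otimes Q$ is metabolic, then $V$ becomes metabolic after adding copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. In particular $\Witt(R)\to\Witt(Q)$ is injective.
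\end{theorem}

\subsection{Outline of paper}
Section~\ref{sect:examples} shows that $\Bl_L$ is invariant under $0.5$-solvable cobordism, computes both invariants from a surgery presentation, and gives the examples for Theorem~\ref{thm:squarefree}(1). Section~\ref{sect:squarefree} deduces Theorem~\ref{thm:squarefree}(2) from Theorem~\ref{thm:main}. Section~\ref{sect:proof} proves Theorem~\ref{thm:main} and, at the end, Theorem~\ref{thm:witt}.

\section{Solvable cobordisms and the examples for Theorem~\ref{thm:squarefree}}\label{sect:examples}

The ring $R$ is a regular unique factorization domain. The ideal $IR$ lies in its Jacobson radical, and $R/IR=\Z$. Hence its units are the elements of augmentation $\pm1$, and its maximal ideals are the ideals $(p,I)$ with $p$ prime. By Nakayama's lemma, finitely generated projective $R$-modules are free, and a bounded complex of such modules is acyclic if it is acyclic modulo $I$.

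An element $z$ is \emph{symmetric} if $\bar z=z$, and a \emph{norm} if $z=g\bar g$ for some $g$. A symmetric element of $I$ is an integer combination of terms $g+g^{-1}-2$ with $g$ a monomial, so it has the form $a+\bar a$. Using symmetric denominators, we see that every symmetric element of $R$ has the form $a+\bar a$ or $1+a+\bar a$. Forms are linear in the first variable, and $\la z\ra$ is the form with matrix $(z)$.

\begin{definition}[\cite{Cha}; see also \cite{CNT}]\label{def:solv}
An \emph{$H_1$-cobordism} from $L$ to $L'$ is a compact, connected, oriented 4-manifold $W$ with boundary $-X_L\cup X_{L'}$, glued by matching meridians and longitudes, such that both exteriors include isomorphically on $H_1(-;\Z)$. It is \emph{$0.5$-solvable} if $H_2(W,X_L;\Z)$ has rank $2m$ and there are classes $l_1,\dots,l_m\in H_2(W;\Lambda)$ and $d_1,\dots,d_m\in H_2(W;\Z)$ such that
\begin{itemize}
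\item the $\Lambda$-valued intersection form $\lambda_W$ vanishes on the span of the $l_i$, and
\item the ordinary intersection numbers satisfy $l_i\cdot d_j=\delta_{ij}$.
\end{itemize}
\end{definition}

Cha also asks that the self-intersections of the $l_i$ vanish. This is automatic because $\Z^2$ has no 2-torsion.

The invariant $\lambda(L,L')$ may be computed from any $H_1$-cobordism $W$. It is the class of the nonsingular part of the intersection form on $H_2(W;Q)$, minus that of the ordinary rational intersection form. Its overall sign will not matter.

If $L$ has linking number $\ell\ne0$, then $\Delta_L(1,1)=\pm\ell$, so $H_*(X_L;Q)=0$. Disjoint 1-cycles $a_1,a_2$ with coefficients in $R$ then have a linking number $\lk(a_1,a_2)\in Q$, the intersection of $a_2$ with a $Q$-chain bounded by $a_1$. Its reduction modulo $R$ is $\Bl_L$.

\begin{proposition}\label{prop:necessary}
If $L$ and $L'$ are $0.5$-solvable cobordant, then $C_*(X_L;R)$ and $C_*(X_{L'};R)$ are chain homotopy equivalent. If their linking number is nonzero, then $\Bl_L$ and $\Bl_{L'}$ are isometric.
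\end{proposition}

\begin{proof}
Write $X=X_L$ and $X'=X_{L'}$, and take $W$, $l_i$, $d_i$ as in Definition~\ref{def:solv}. We use finite free chain complexes over $R$. By duality, $H_*(W,X;\Z)$ is free of rank $2m$ and concentrated in degree 2, and so is $H_*(W,X';\Z)$. Because of the $d_i$, the $l_i$ map to part of a basis of each.

Form a complex $C$ from $C_*(W)$ by adding $m$ generators in degree 3 whose boundaries are cycles representing the $l_i$. Cocycles in $C^2(W,\partial W)$ Poincar\'e dual to the $l_i$ give a map $\phi:C_2\to R^m$. Since $\lambda_W(l_i,l_j)=0$, this is a chain map from $C$ to $R^m$ placed in degree 2. It is onto modulo $I$, again because of the $d_i$, and so it is onto. Its kernel $K$ contains $C_*(X)$ and $C_*(X')$.

Modulo $I$, the homology of $C/C_*(X)$ is $\Z^m$ in degree 2, and $\phi$ maps it onto $\Z^m$. Thus $K/C_*(X)$ is acyclic modulo $I$, and hence acyclic. The same holds for $X'$, so $C_*(X)\simeq K\simeq C_*(X')$. We also obtain an exact sequence $0\to R^m\to H_2(W,X;R)\to R^m\to0$ whose first map is given by the $l_i$.

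Suppose the linking number is nonzero. Then $H_2(W;Q)=H_2(W,X;Q)$ has dimension $2m$, its form is nonsingular, and the $l_i$ span a Lagrangian. For $j=1,2$ let $a_j$ and $a_j'$ be 1-cycles in $X$ and $X'$ which are homologous in $K$. Thus $a_j'-a_j=\partial D_j$ with $\phi(D_j)=0$. Cap off $D_j$ with $Q$-chains in $X$ and $X'$ to get $\widehat D_j\in H_2(W;Q)$. These classes are orthogonal to the Lagrangian, so they lie in it. Therefore
\[
0=\lambda_W(\widehat D_1,\widehat D_2)\equiv\pm\big(\lk(a_1',a_2')-\lk(a_1,a_2)\big)\pmod R.
\]
The isomorphism $H_1(X;R)\cong H_1(K)\cong H_1(X';R)$ is thus an isometry.
\end{proof}

\subsection{Surgery presentations}
Reversing a component changes the sign of the linking number and inverts a variable. When $\ell\neq0$ we may therefore assume $\ell>0$. Following Bailey \cite{Bailey} (see also \cite{Hillman}), we describe links by surgery on a model. Let $X_0$ be the exterior of the $(2,2\ell)$ torus link, whose Alexander polynomial is
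\[
f=f_\ell(xy),\qquad\text{where } f_N(z)=1+z+\dots+z^{N-1}.
\]

\begin{lemma}\label{lem:model}
We have $H_2(X_0;\Lambda)=0$ and $H_1(X_0;\Lambda)\cong\Lambda/(f)$. A generator $e$ has self-linking congruent modulo $\Lambda$ to a nonzero symmetric element $\kappa=c/f$, where $c\in I$ and
\[
(c,f)=\big((x-1)(y-1),f\big).
\]
\end{lemma}

\begin{proof}
The link is a 2-bridge link, so $X_0$ is obtained by adding a 2-handle to a handlebody whose group is free on two meridians. The first $\Lambda$-homology of the handlebody is free on the cycle $e=(1-y,x-1)$, and the attaching curve represents $fe$ up to a unit. This gives the stated homology, and also $H_1(X_0,\partial X_0;\Lambda)\cong\overline{H^2(X_0;\Lambda)}\cong\Lambda/fI$.

Let $z\in\Lambda$ represent the image of $e$ in this last module. The cochain with value $z$ on the 2-cell is the coboundary of a $Q$-cochain with value $z/f$ on $e$. So, up to conjugation and a unit, the self-linking of $e$ is $z/f$ modulo $\Lambda$. The exact sequence of the pair identifies $\Lambda/(z,fI)$ with the kernel of
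\[
H_0(\partial X_0;\Lambda)=\Lambda/(x-1,y^\ell-1)\oplus\Lambda/(y-1,x^\ell-1)\longrightarrow\Z.
\]
This kernel surjects onto both summands. Comparing annihilators gives
\[
(z,fI)=(x-1,y^\ell-1)\cap(y-1,x^\ell-1)=\big((x-1)(y-1),\,x^\ell-1,\,y^\ell-1\big).
\]
Modulo $(x-1)(y-1)$ we have $x^\ell-1\equiv(x-1)f$ and $y^\ell-1\equiv(y-1)f$. Hence $(z,f)=((x-1)(y-1),f)$, and this ideal is invariant under conjugation.

Let $\kappa$ be the self-linking of a $0$-framed knot representing $e$, and put $c=f\kappa$. Then $\varepsilon(c)$ is $\ell$ times the framing, so $c\in I$. If $\kappa=0$, add $2-x-x^{-1}$ to it.
\end{proof}

We fix $\kappa$ and $c$ from now on. Note that $\bar c=\kappa\bar f=(xy)^{1-\ell}c$.

A \emph{presentation} of $L$ is a framed link $\gamma_1\cup\dots\cup\gamma_n\subset X_0$ such that each $\gamma_i$ is null-homologous, the linking matrix in $S^3$ is unimodular of signature zero, and surgery produces $X_L$ with its meridians and longitudes. Every link of linking number $\ell$ has one. Indeed, it is link-homotopic to the torus link \cite{Milnor}, and the crossing changes are $\pm1$ surgeries on a trivial link of null-homologous curves. Split unknots with framing $\pm1$ correct the signature.

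Given a presentation, lift the curves to the $\Z^2$-cover. Let $M=R^n$, and let $E$ be the $Q$-valued Hermitian form on $M$ with matrix $\lk(\gamma_i,\gamma_j)$, using the framings on the diagonal. Choose a lift $\beta:M\to R$ of the map $M\to H_1(X_0;R)=R/(f)$, so that $[\gamma_i]=\beta_ie$. Define $A$ by
\begin{equation}\label{eq:A}
E(v,w)=A(v,w)+\kappa\,\beta(v)\overline{\beta(w)}.
\end{equation}
Then $A$ takes values in $R$. The matrix $\varepsilon(fE)$ is $\ell$ times the ordinary linking matrix, and $\varepsilon(c)=0$. So $\varepsilon(A)$ is the ordinary linking matrix, and $A$ is nonsingular over $R$. Define $b\in M$ and $s,\delta\in R$ by
\[
\beta=A(-,b),\qquad s=A(b,b),\qquad \delta=f+cs=f\,\frac{\det E}{\det A}.
\]
We have $\varepsilon(\delta)=\ell$, and $\delta/c$ is symmetric. Since $(c,\delta)=((x-1)(y-1),f)$, the elements $c$ and $\delta$ have no common prime factor. In $A\oplus\la1/\kappa\ra$ the vector $(b,-1)$ has square $\delta/c$, and its orthogonal complement consists of the vectors $(v,\kappa\beta(v))$. Thus, over $Q$,
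\begin{equation}\label{eq:witt}
A\oplus\la f/c\ra\cong E\oplus\la\delta/c\ra.
\end{equation}

Let primes denote the same objects for a presentation of $L'$. Attach 2-handles to $X_0\times[0,1]$ along $\gamma\times0$ and $\gamma'\times1$. The result $W$ is an $H_1$-cobordism from $L$ to $L'$, and $H_2(W,X_L;\Z)$ has rank $n+n'$. With suitable orientations of the cores, the exact sequence of $(W,X_0)$ gives
\begin{equation}\label{eq:H2}
H_2(W;R)=\{(v,v')\in M\oplus M'\mid\beta(v)\equiv\beta'(v')\bmod f\},\qquad\lambda_W=-E\oplus E'.
\end{equation}
The ordinary form on $H_2(W;\Z)/H_2(X_0;\Z)$ is $-\varepsilon(A)\oplus\varepsilon(A')$. It is unimodular of signature zero, hence metabolic. So
\begin{equation}\label{eq:lambda}
\lambda(L,L')=[E']-[E].
\end{equation}

\begin{lemma}\label{lem:Bl}
The module $H_1(X_L;R)$ is isomorphic to $R/(\delta)$, and a generator has self-pairing $c/\delta$. Consequently $\Bl_L$ and $\Bl_{L'}$ are isometric if and only if $\delta=u\delta'$ for a unit $u\in R$ which is a norm in $R/(\delta)$.
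\end{lemma}

\begin{proof}
Let $\mu_j$ be the meridian of $\gamma_j$. Represent $e$ by a cycle missing $\gamma$, and add multiples of the $\mu_j$ so that $\lk(\gamma_i,e)=\kappa\beta_i$. Since $H_2(X_0;R)=0$, the $\mu_j$ freely generate the kernel of $H_1(X_0-\gamma;R)\to H_1(X_0;R)$. The coordinates of an element of this kernel are its linking numbers with the $\gamma_j$. Hence $H_1(X_L;R)$ has generators $e,\mu_1,\dots,\mu_n$ and relations
\[
fe=c\sum_j\bar\beta_j\mu_j,\qquad \beta_ie+\sum_jA_{ij}\mu_j=0.
\]
Regard $\beta$ as a column, so that $s=\bar\beta^TA^{-1}\beta$. Eliminating the $\mu_j$ leaves $\delta e=0$. By the usual formula for linking numbers after surgery, the self-pairing of $e$ is
\[
\kappa-\kappa^2\,\bar\beta^TE^{-1}\beta=\kappa-\frac{\kappa^2s}{1+\kappa s}=\frac c\delta.
\]
The two modules are isomorphic exactly when $\delta=u\delta'$ for a unit $u$. An isomorphism $e'\mapsto ge$ is an isometry exactly when $\delta$ divides $c(g\bar g-u)$, that is, when $g\bar g\equiv u\bmod\delta$.
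\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}(1)]
First suppose $\ell>0$ and $p^2\mid\ell$ for a prime $p$. Let $\p=(p,xy-1)$, so that $\Lambda/\p=\F_p[x^{\pm1}]$. Write $f=g_1g_2$ with $g_1=f_p(xy)$. Both factors lie in $\p$. Put $\beta=g_1+xg_2$ and $\beta'=g_1+g_2$. Then
\[
d:=\kappa(\beta\bar\beta-\beta'\bar\beta')=c\,\big((x-1)(xy)^{1-p}+(x^{-1}-1)(xy)^{p-\ell}\big)
\]
is a symmetric element of $I$. Lemma~\ref{lem:model} shows that $c\notin\p$. Hence $d\equiv c(x-2+x^{-1})$ is nonzero modulo $\p$.

For $k\ge1$, an element of order $p^k+1$ in $\overline{\F}_p^{\,\times}$ has a self-reciprocal minimal polynomial of degree $2k$. Taking $k$ large, rescaling and lifting, we find a symmetric $a\in\Z[x^{\pm1}]$ with $a(1)=1$ which, modulo $\p$, is irreducible and does not divide $d$. Put $a'=a+d$.

Choose a knot $\gamma\subset X_0$ which represents $\beta e$ and is unknotted in $S^3$, and give it framing $+1$. Its self-linking is $\kappa\beta\bar\beta$ plus a symmetric element of $S$. We can make that element equal to $a$ by Levine's method \cite{Lev65}. Namely, put a small kink in $\gamma$, and reroute the crossing arc of the kink around meridians of the torus link, without changing its isotopy class in the complement of $\gamma$ in $S^3$. A crossing change along this arc leaves $\gamma$ unknotted. With the framing kept at $+1$, it changes the self-linking by $\pm(g+g^{-1}-2)$, where the sign and the monomial $g$ can be chosen freely.

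Surgery on $\gamma$ and a split $(-1)$-framed unknot now presents a link $L\subset S^3$. Construct $L'$ in the same way from $\beta'$ and $a'$. Since $a+\kappa\beta\bar\beta=a'+\kappa\beta'\bar\beta'$, we have $E=E'$, and $\lambda(L,L')=0$ by \eqref{eq:lambda}. On the other hand,
\[
a\delta=af+c\beta\bar\beta=a'\delta'.
\]
Thus $\delta\in\p R$ and $\delta/\delta'=a'/a$. In $\F_p(x)$, this ratio has valuation $-1$ at the self-conjugate prime $a$, so it is not a norm. By Lemma~\ref{lem:Bl} and Proposition~\ref{prop:necessary}, the links are not $0.5$-solvable cobordant.

Now suppose $\ell=0$, and let $X_U$ be the exterior of the unlink. Here $H_1(X_U;\Lambda)$ is free on a class $e$, and $H_2(X_U;\Lambda)$ is free on a splitting sphere. Let $L$ and $L'$ result from $+1$ surgery on unknotted curves representing $e$ and $2e$, respectively.

Let $\Bbbk$ be $Q$ or $\F_2(x,y)$. If the surgery curve is nonzero in $H_1(X_U;\Bbbk)$, then by duality it pairs nontrivially with the sphere. Its meridian is then null-homologous over $\Bbbk$ in its complement, so the surgered exterior has $H_1(-;\Bbbk)=0$ and is $\Bbbk$-acyclic. If the curve is zero, then $H_1(-;\Bbbk)$ of the surgered exterior surjects onto that of the trace of the surgery, which is $\Bbbk$. Thus $X_L$ is acyclic over the $R$-algebra $\F_2(x,y)$ and $X_{L'}$ is not. By Proposition~\ref{prop:necessary}, the links are not $0.5$-solvable cobordant.

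Let $W$ be the union of the two traces along $X_U$. Both exteriors are $Q$-acyclic, so the form on $H_2(W;Q)$ is nonsingular. This space has dimension two, and the sphere is a nonzero isotropic vector in it. The nonsingular part of the ordinary form is $\la-1\ra\oplus\la1\ra$. Hence $\lambda(L,L')=0$.
\end{proof}

Our classification leaves out two cases.

\begin{questions}
Which invariants classify 2-component links of linking number zero up to $0.5$-solvable cobordism? For links with more components, for which linking numbers is the homology surgery invariant the only obstruction?
\end{questions}

\section{Links with squarefree linking number}\label{sect:squarefree}

In this section we assume Theorem~\ref{thm:main}. We show that for squarefree $\ell$ its second condition follows from its first.

Let $\cO$ be $\Lambda$ or a localization of $\Lambda$ stable under conjugation. A \emph{lattice} in a nonsingular Hermitian space over $Q$ is a finitely generated $\cO$-submodule $N$ which spans the space. Its dual is $N^\#=\{v\mid\la v,N\ra\subset\cO\}$, and $N$ is \emph{self-dual} if $N=N^\#$. We need the following standard fact.

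\begin{lemma}\label{lem:lattice}
Suppose that $\cO$ is a principal ideal domain, that $N\subset N^\#$, and that the space has a Lagrangian $P$. Then $N+(N^\#\cap P)$ is self-dual.
\end{lemma}

\begin{proof}
The module $N^\#\cap P$ is a direct summand of $N^\#$, so each $\cO$-valued functional on it is given by pairing with an element of $N$. Since $P^\perp=P$, the vectors pairing integrally with $N^\#\cap P$ are those of $N+P$. The dual of $N+(N^\#\cap P)$ is therefore $N^\#\cap(N+P)=N+(N^\#\cap P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}(2)]
One direction is Theorem~\ref{thm:CCS}. For the other, suppose $\lambda(L,L')=0$ and choose presentations. By \eqref{eq:witt} and \eqref{eq:lambda}, the form
\[
\Theta=A\oplus-A'\oplus\la\delta'/c\ra\oplus\la-\delta/c\ra
\]
is Witt trivial over the field $Q$, hence metabolic.

Factor $\delta$ into primes of $R$. Their augmentations are different from $\pm1$ and multiply to $\pm\ell$, so they are squarefree and pairwise coprime. It follows that $\delta$ is squarefree and that its prime factors are pairwise comaximal. If $q$ is one of them, then $\bar q$ divides $\delta$ and has the same augmentation, so $(\bar q)=(q)$. All of this holds for $\delta'$ too.

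Let $q$ be a prime factor of $\delta\delta'$. Then $c$ is a unit in the discrete valuation ring $R_{(q)}$, and the matrix $\Theta$ defines a lattice $N\subset N^\#$ over this ring. By Lemma~\ref{lem:lattice}, a self-dual lattice lies between them, so $N^\#/N$ has even length. Thus $q$ divides both $\delta$ and $\delta'$. We conclude that $\delta=u\delta'$ for a unit $u$.

Now $N^\#/N$ has dimension two over the fraction field of $R/(q)$. Up to the factor $c/\delta$, its form is $\la u\ra\oplus\la-1\ra$. The self-dual lattice supplies an isotropic line, so $u$ is a norm in this field.

The domain $R/(q)$ is semilocal, with maximal ideals $(p,I)$ for $p\mid\varepsilon(q)$. It is regular, because $p^2\nmid\varepsilon(q)$ implies $q\notin(p,I)^2$. Hence it has unique factorization. Write $u\,h_2\bar h_2=h_1\bar h_1$ with $h_1,h_2\in R/(q)$ coprime. Then $h_2\mid\bar h_1$ and $h_1\mid\bar h_2$. So $\bar h_1=gh_2$ for a unit $g$, and $u=g\bar g$ in $R/(q)$.

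By the Chinese remainder theorem, $u$ is a norm in $R/(\delta)$. Lemma~\ref{lem:Bl} and Theorem~\ref{thm:main} finish the proof.
\end{proof}

\section{Constructing cobordisms: the proof of Theorem~\ref{thm:main}}\label{sect:proof}

We give the argument first and establish its three algebraic ingredients afterwards. These are Lemma~\ref{lem:90}, Lemma~\ref{lem:lift} and Theorem~\ref{thm:witt}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both conditions are necessary, by Theorem~\ref{thm:CCS} and Proposition~\ref{prop:necessary}. Assume that they hold.

Choose presentations of $L$ and $L'$. Add to each a curve representing $e$ together with a $0$-framed meridian of that curve. Also add split unknots with framings $1$ and $-1$, and a split $0$-framed Hopf link. None of this changes the links. Choose $\beta$ and $\beta'$ to be $1$ on the curve representing $e$ and $0$ on the split components. Then both are onto. The form on the split components represents every symmetric element of $R$. Therefore:
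\begin{equation}\label{eq:rich}
\text{for all $r,t\in R$ with $t=\bar t$, some $v\in M$ has $\beta(v)=r$ and $A(v,v)=t$.}
\end{equation}

By Lemma~\ref{lem:Bl}, $\delta=u\delta'$ with $u$ a unit and $u\equiv g\bar g\bmod\delta$. Since $(u-1)\delta'=c(s-s')$, we have $u\equiv1\bmod c$. So $g$ has norm one in $R/(c,\delta)$. By Lemma~\ref{lem:90}, we may multiply $g$ by an element of norm one in $R/(\delta)$ to arrange that $g\equiv1\bmod(c,\delta)$. Lemma~\ref{lem:lift} then lets us change the lift $\beta$ so that $\delta=\delta'$, and hence $s=s'$.

Consider the nonsingular form $V=-A\oplus A'$ on $M\oplus M'$. By \eqref{eq:witt} and \eqref{eq:lambda}, it is metabolic over $Q$. The vector $w=(b,b')$ has square $s'-s=0$, and
\[
V\big((v,v'),w\big)=\beta'(v')-\beta(v).
\]
This functional is onto, so $w^\perp/Rw$ is a nonsingular form Witt equivalent to $V$. Let $W$ be the cobordism of \eqref{eq:H2}. Then $w^\perp\subset H_2(W;R)$, and by \eqref{eq:A} the forms $\lambda_W$ and $V$ agree on $w^\perp$.

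By Theorem~\ref{thm:witt}, there is a sum $J$ of intersection forms of $S^2$-bundles over $S^2$ such that $(w^\perp/Rw)\oplus J$ has a Lagrangian. Replace $W$ by its connected sum with these bundles. The preimage of the Lagrangian in $w^\perp\oplus J$ is a submodule $P\subset H_2(W;R)$ on which $\lambda_W$ vanishes. It is a direct summand of half rank in $M\oplus M'\oplus J$.

Choose a basis of $P$, and multiply it by an element of $S$ to get classes $l_i\in H_2(W;\Lambda)$. Their images in the unimodular lattice $H_2(W;\Z)/H_2(X_0;\Z)$ form a basis of a direct summand of half rank. Hence they have duals $d_i$, and $W$ is $0.5$-solvable.
\end{proof}

The first ingredient is a form of Hilbert's Theorem 90.

\begin{lemma}\label{lem:90}
Every $g\in D:=R/(c,\delta)$ with $g\bar g=1$ lifts to an element of norm one in $R/(\delta)$.
\end{lemma}

\begin{proof}
Both rings are semilocal, with maximal ideals $(p,I)$ for $p\mid\ell$. So units of $D$ lift to units. Call an element \emph{trivial} if it equals $h/\bar h$ for a unit $h$. Trivial elements of $D$ have lifts of norm one.

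Up to a unit of $R$, the polynomial $f$ is the product of the pairwise comaximal elements $f_N(xy)$, where $N=p^k$ runs over the prime powers exactly dividing $\ell$. So $D$ is the product of the local rings
\[
D_p=R/\big(f_N(xy),(x-1)(y-1)\big).
\]

\emph{The prime $2$.} We claim that in $D_2$ the element $g$ is $\pm x^iy^j$ times a trivial element. The ring $D_2$ is the fibre product over $\Z/N$ of $D_x=\Z_{(2)}[x]/(f_N(x))$ and the analogous ring $D_y$. We first work in $D_x$.

Put $z=x-1$, so that $D_x/2=\F_2[z]/(z^{N-1})$. Multiplying $g$ by $x$ if necessary, assume $g\equiv1\bmod(2,z^2)$. The map $\tau(h)=g\bar h$ is a $\Z_{(2)}$-linear involution, and for odd $k$,
\[
\tau(z^k)=g(-x^{-1})^kz^k\equiv z^k+z^{k+1}\pmod{(2,z^{k+2})}.
\]
So $1$ and the elements $z^k,\tau(z^k)$, for odd $k$ with $1\le k\le N-3$, form a basis of $D_x$. The basis elements other than $1$ lie in the maximal ideal and span a free $\Z_{(2)}[\tau]/(\tau^2-1)$-module. A free submodule over the group ring of a finite group splits off equivariantly whenever it splits off over the coefficient ring. An invariant complement here has rank one, and its generator $h$ must be a unit. Since $\tau(h)=\pm h$, we get $g=\pm h/\bar h$.

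Thus the two components of the original $g$ are $\pm x^ih_x/\bar h_x$ and $\pm y^jh_y/\bar h_y$. If $N\ge4$, the signs agree because the components agree in $\Z/N$. If $N=2$, then $x=-1$ in $D_x$, so we can make them agree. Rescale $h_x$ by an odd integer so that $h=(h_x,h_y)$ lies in $D_2$. Then $g=\pm x^iy^jh/\bar h$, as claimed. Since $\pm x^iy^j$ has norm one in $R$, we may assume that $g$ is trivial in $D_2$.

\emph{Odd primes.} The residue of $g$ in the residue field $\F_p$ of $D_p$ is $\pm1$. If it is $1$, then $g=(1+g)/(1+\bar g)$ is trivial in $D_p$. It therefore suffices to find, for each odd $p\mid\ell$, an element of norm one in $R/(\delta)$ which has residue $-1$ at $(p,I)$ and is trivial in the other factors of $D$.

Write $c=c_1(x-1)(y-1)+c_2f$. Since $c\in I$ we have $c_2\in I$, so modulo $y-1$ the element $\delta$ is a unit times $f$. Consider the self-conjugate ideal $(y-1,f_N(x))$ of $R/(\delta)$. Locally at $(p,I)$ it is generated by $y-1$, which is not a zero divisor. At the other maximal ideals it is the unit ideal. An invertible ideal of a semilocal ring is principal, so it has a generator $\pi$. The unit $\bar\pi/\pi$ has norm one and is trivial away from $p$. At $(p,I)$ it is $-y^{-1}$ times a trivial element, so its residue is $-1$.
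\end{proof}

\begin{lemma}\label{lem:lift}
Assume \eqref{eq:rich}. Suppose that $\delta=u\delta'$ for a unit $u$, that $u\equiv g\bar g\bmod\delta$, and that $g\equiv1\bmod(c,\delta)$. Then there is a lift $\beta_1\equiv\beta\bmod f$ whose associated element $\delta_1$ equals $\delta'$.
\end{lemma}

\begin{proof}
Changing $g$ by a multiple of $\delta$, write $g=1-\bar cr$. As above, $u\equiv1\bmod c$. So $g\bar g-u$ is divisible by the coprime elements $\bar c$ and $\delta$, say $g\bar g-u=\bar c\delta t$. Both $u$ and $\bar c\delta$ are symmetric, and hence so is $t$.

Choose $v$ with $\beta(v)=r$ and $A(v,v)=t$. Put $b_1=b+\bar fv$ and $\beta_1=A(-,b_1)=\beta+fA(-,v)$. The form associated with $\beta_1$ by \eqref{eq:A} is $A_1=A+\kappa\beta\bar\beta-\kappa\beta_1\bar\beta_1$. We have $A(b_1,b)=s+\bar fr$ and $A(b_1,b_1)=s+\bar fr+f\bar r+f\bar ft$. The determinant formula for a perturbation of rank two gives
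\begin{align*}
\frac{\delta}{\delta_1}=\frac{\det A_1}{\det A}
&=(1+\kappa s)\big(1-\kappa A(b_1,b_1)\big)+\kappa^2A(b_1,b)A(b,b_1)\\
&=(1-\bar cr)(1-c\bar r)-\bar c\delta t=u.\qedhere
\end{align*}
\end{proof}

\subsection{When does a Lagrangian over $Q$ give one over $R$?}
It remains to prove Theorem~\ref{thm:witt}. We extend the form to a lattice over $\Lambda$ with finitely many singular points, and then remove those points. We use a form on local cohomology to do so. That idea comes from the study of punctured spectra of 3-dimensional regular local rings by Ojanguren, Parimala, Sridharan and Suresh \cite{OPSS}, where the involution is trivial and $2$ is invertible.

We use local duality and the Auslander--Buchsbaum formula \cite{BH}. We also use the fact that the Witt group of nonsingular Hermitian forms on finitely generated projective $\Lambda$-modules is infinite cyclic, generated by $\la1\ra$. This follows from the splitting theorem of Milgram and Ranicki \cite{MR}; see also \cite[Section 1.5]{CCS}.

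Call a $\Lambda$-lattice $U$ \emph{admissible} if it is self-dual and $U[1/\Delta]$ is free for some symmetric $\Delta\in S$. Such a lattice is reflexive. Since $\Lambda$ is regular and its maximal ideals have height three, $U$ is locally free outside a finite set $B$ of maximal ideals. This set is stable under conjugation, and its members contain $\Delta$. The \emph{defect}
\[
T(U)=\bigoplus_{\m\in B}H^2_\m(U)
\]
has finite length, and it vanishes exactly when $U$ is projective.

Suppose $B\neq\emptyset$. Write $1-\Delta=a+\bar a$ and let $\Lambda'=\Lambda[1/(1-\Delta)]$. The element $\theta=a/(1-\Delta)$ of $\Lambda'$ satisfies
\[
\theta+\bar\theta=1,
\]
and it will play the role of $1/2$. Let $Y=\operatorname{Spec}\Lambda'-B$. Then
\[
H^0(Y,\cO_Y)=\Lambda',\quad H^1(Y,\cO_Y)=0,\quad H^2(Y,\cO_Y)=\bigoplus_{\m\in B}H^3_\m(\Lambda),\quad H^1(Y,U)=T(U).
\]
Cover $Y$ by principal open sets $Y_0,\dots,Y_k$ defined by symmetric elements, with $Y_0$ defined by $\Delta$. For the others one can use $g\bar g$ and $g+\bar g$, where $g$ runs over generators of the ideal of $B$. The \v Cech cup product
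\[
(\xi\cup\eta)_{ijl}=\la\xi_{ij},\eta_{jl}\ra
\]
gives a sesquilinear pairing $T(U)\times T(U)\to H^2(Y,\cO_Y)$. It is skew-Hermitian, because the coboundary of $\la\xi_{ij},\eta_{ij}\ra$ is $-\la\xi_{ij},\eta_{jl}\ra-\la\xi_{jl},\eta_{ij}\ra$. It is perfect by local duality, because the form identifies $U$ with its conjugate dual and $H^1(Y,U^*)=\Ext^1_\Lambda(U,\Lambda)$.

\begin{lemma}\label{lem:surgery}
Suppose $\xi\in T(U)$ and $\xi\cup\xi=0$. Then there is an admissible lattice $U'$ such that $U'\otimes R$ is the sum of $U\otimes R$ and a hyperbolic plane, and $T(U')\cong\xi^\perp/\Lambda\xi$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperbolic plane with basis $h_1,h_2$. For a local section $v$ of $U$ and a function $z$, consider the Eichler transformation $\sigma(v,z)$ of $U\oplus H$ given by
\[
h_1\mapsto h_1,\qquad w\mapsto w-\la w,v\ra h_1\ \ (w\in U),\qquad h_2\mapsto h_2+v+zh_1.
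\]
It is an isometry if $z+\bar z+\la v,v\ra=0$, and
\[
\sigma(v,z)\,\sigma(v',z')=\sigma\big(v+v',\,z+z'-\la v',v\ra\big).
\]
Since $\xi\cup\xi=0$, there is a cochain $z_{ij}$ with $z_{ij}+z_{jl}-z_{il}=\la\xi_{jl},\xi_{ij}\ra$. Then $n_{ij}=z_{ij}+\bar z_{ij}+\la\xi_{ij},\xi_{ij}\ra$ is a symmetric cocycle. After replacing $z_{ij}$ by $z_{ij}-\theta n_{ij}$, the maps $\sigma(\xi_{ij},z_{ij})$ are isometries and satisfy the cocycle condition.

Use them to glue copies of $U\oplus H$ over the $Y_i$. We obtain a vector bundle $\mathcal U$ on $Y$ with a nonsingular Hermitian form. Since $B$ has codimension three, its global sections form a finitely generated reflexive $\Lambda'$-module. Through the chart $Y_0$, this is a self-dual $\Lambda'$-lattice which agrees with $U\oplus H$ once $\Delta$ is inverted. The elements $\Delta$ and $1-\Delta$ generate $\Lambda$, so it glues with $(U\oplus H)[1/\Delta]$ to give an admissible lattice $U'$. We have $U'\otimes R=(U\oplus H)\otimes R$ and $T(U')=H^1(Y,\mathcal U)$.

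The section $h_1$ is globally defined, and there are exact sequences on $Y$,
\[
0\to\cO_Y\to h_1^\perp\to U\to0,\qquad 0\to h_1^\perp\to\mathcal U\to\cO_Y\to0.
\]
The connecting map of the first is cup product with $\pm\xi$. So $H^1(Y,h_1^\perp)=\xi^\perp$. The connecting map of the second sends $1$ to $\pm\xi$. Since $H^1(Y,\cO_Y)=0$, we get $H^1(Y,\mathcal U)=\xi^\perp/\Lambda\xi$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $\m$ be a self-conjugate maximal ideal of $\Lambda$ such that the involution of $\Lambda/\m$ is nontrivial. There is an admissible lattice $N_\m$ with $T(N_\m)\cong\Lambda/\m$ such that $N_\m\otimes R$ is a hyperbolic plane.
\end{lemma}

\begin{proof}
The field $\Lambda/\m$ is finite, of characteristic $p$, say. The monomials map onto a cyclic group in it. After a change of basis of $\Z^2$, which preserves $S$ and the involution, we may therefore assume $x\equiv1\bmod\m$. The image of $y$ is Galois conjugate to its inverse and different from it. So its minimal polynomial is self-reciprocal of even degree and does not vanish at $1$. Rescaling and lifting gives a symmetric $\Delta\in\Z[y^{\pm1}]$ with $\Delta(1)=1$ and $\m=(p,x-1,\Delta)$. Put
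\[
\alpha=(\alpha_1,\alpha_2)=
\begin{cases}
(1+x,\ 1-x)&\text{if }p=2,\\
\big(x^{(1-p)/2}f_p(x),\ x-x^{-1}\big)&\text{if $p$ is odd.}
\end{cases}
\]
In both cases $\alpha_1\bar\alpha_2+\alpha_2\bar\alpha_1=0$, and $\alpha_1,\alpha_2$ generate the ideal $(p,x-1)$. For odd $p$ this uses $f_p(-1)=1$.

Give $Q^2$ the form $\left(\begin{smallmatrix}0&\Delta\\\Delta&0\end{smallmatrix}\right)$. The line $P=Q\alpha$ is a Lagrangian. With $N=\Lambda^2$, let
\[
N_\m=N+(N^\#\cap P)=\Lambda^2+\Lambda\,\alpha/\Delta\cong\Lambda^3/\Lambda(\alpha_1,\alpha_2,-\Delta).
\]
This module is locally free away from $\m$ and has depth two at $\m$, so it is reflexive. By Lemma~\ref{lem:lattice} it is self-dual in codimension one, and hence self-dual. Inverting $\Delta$ makes it a hyperbolic plane. Finally $\Ext^1_\Lambda(N_\m,\Lambda)=\Lambda/\m$, so $T(N_\m)\cong\Lambda/\m$ by local duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
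Multiply a basis of $V$ by an element of $S$ so that the matrix of the form has entries in $\Lambda$. Its determinant is $\pm\Delta$ for a symmetric $\Delta\in S$. Let $N$ be the $\Lambda$-span of this basis, and let $P$ be a Lagrangian of $V\otimes Q$. Apply Lemma~\ref{lem:lattice} to the localization of $\Lambda$ at each conjugate pair of height one primes. It shows that the reflexive lattice $(N+(N^\#\cap P))^\#$ is self-dual. This lattice lies between $N$ and $N^\#$, so it is admissible and becomes $V$ over $R$.

Among the admissible lattices $U$ with $[U\otimes R]=[V]$ in $\Witt(R)$, choose one whose defect $T$ has least length. By Lemma~\ref{lem:surgery}, $T$ has no nonzero isotropic element. We claim that $T=0$. Suppose instead that its $\m$-primary part $T_\m$ is nonzero.

The module $T_\m$ pairs nontrivially only with $T_{\bar\m}$, so $\bar\m=\m$. Let $j$ be least with $\m^jT_\m=0$. If $j\ge2$, then the pairing vanishes on $\m^{j-1}T_\m$, because $2j-2\ge j$. So $j=1$. Thus $T_\m$ is a vector space over the finite field $\Bbbk=\Lambda/\m$, and its pairing takes values in the one-dimensional socle of $H^3_\m(\Lambda)$.

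Suppose that the involution of $\Bbbk$ is trivial. Its characteristic $p$ is then odd, since $\theta+\bar\theta=1$, and $x,y\equiv\pm1\bmod\m$. The elements $p$, $x-x^{-1}$, $y-y^{-1}$ form a regular system of parameters at $\m$. So the socle is generated by the class of
\[
\frac1{p\,(x-x^{-1})(y-y^{-1})},
\]
which is fixed by the involution. The pairing on $T_\m$ is therefore skew-symmetric in odd characteristic. Every element is then isotropic, a contradiction.

So the involution of $\Bbbk$ is nontrivial. Choose a generator of the socle which is negated by the involution. With respect to it, the pairing is a Hermitian form over $\Bbbk$. Such a form is isotropic in dimension at least two, so $T_\m$ has dimension one. The $\m$-primary part of the defect of $U\oplus N_\m$ is then a nonsingular Hermitian plane. It contains a nonzero isotropic vector $\xi$, which spans its own orthogonal complement in that plane. Lemma~\ref{lem:surgery} produces an admissible lattice with the same class in $\Witt(R)$ and with defect $T/T_\m$. This contradicts minimality and proves the claim.

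Hence $U$ is a nonsingular form on a projective $\Lambda$-module, and $[U]=k\la1\ra$ in $\Witt(\Lambda)$ for some integer $k$. A sum of nonzero norms in $Q$ is positive at a generic point of the unit torus. So $\la1\ra$ has infinite order in $\Witt(Q)$, and $k=0$. Thus $[V]=0$, which means that $V\oplus J$ is metabolic for some metabolic form $J$ over $R$.

In a suitable basis, $J$ has block matrix $\left(\begin{smallmatrix}0&1\\1&G\end{smallmatrix}\right)$. Further changes of basis alter $G$ by any matrix of the form $Z+\bar Z^T$. Every symmetric element of $R$ is $a+\bar a$ or $1+a+\bar a$, so we can make $G$ diagonal with entries $0$ and $1$. Then $J$ is a sum of the two planes in the statement.
\end{proof}

\end{document}
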